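# The singular flux tube as an extremal field: sharp bounds on the levels of an electron in the first Landau gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the planar Pauli Hamiltonian in a homogeneous magnetic field from which $\beta$ flux quanta have been removed in an arbitrary manner. The energy levels that enter the first Landau gap are shown to obey inequalities that depend on $\beta$ alone. The system solved by Thienel, in which all of the missing flux sits in one singular tube, maximizes every moment of order $\gamma\ge2$ of the binding energies. The $k$-th level is at least $1-\beta/k$ in units of the Landau spacing, and this is optimal for all $k\ge\beta$. The proof rests on a supersymmetric identity for the Green functions of the two spin components. Fields exceeding the background and the case $g\neq2$ are also discussed.

## 1 Introduction

Thienel [1] determined the spectrum of an electron with $g=2$ in a homogeneous field $B$ and one singular tube of $\alpha$ flux quanta. We measure energies in units of the Landau spacing $\hbar\omega$, so that the first gap is $(0,1)$. A tube parallel to the field leaves this gap empty. For an antiparallel tube we write
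$$-\alpha=\beta=n+\theta,\qquad n=0,1,2,\dots,\quad 0\le\theta<1 .$$
There are then $n$ singular spin-up states of zero energy, concentrated at the tube, and one level at $1-\theta$. The binding energies, counted downward from the level $1$, are
$$(\underbrace{1,\dots,1}_{n},\ \theta,\ 0,\ 0,\dots). \tag{1}$$

Later work has gone in two directions. On the one hand, singular tubes have been studied further. Cavalcanti [2] pointed out that the limit of a shrinking tube does exist, contrary to a claim in [1] (see also [3]). All boundary conditions at one tube were treated in [4]. Mine [5] bounded the number of levels in each gap in terms of the number of tubes, and Šťovíček [6] obtained asymptotics for two distant tubes.

On the other hand, for smooth perturbations of the field the essential spectrum is known [7]. So are the asymptotics of the levels at strong coupling [8, 9] and their accumulation at the Landau levels [10]. The Lieb–Thirring and counting inequalities of [11, 12] concern states bound by an electric potential. To our knowledge, no sharp bound on the levels in the gap has been given for a field of arbitrary shape.

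We show that the special spectrum (1) limits the spectrum of every field with the same missing flux. Let
$$B_z=B-\Phi\,\nu ,\qquad \Phi=hc/|e|,$$
where $\nu$ is any positive measure of finite total mass $\beta=n+\theta$. It may describe smooth wells, reversed fields, flux on curves, or finitely or infinitely many singular tubes. Let $E_1\le E_2\le\dots$ be the spin-up levels, defined in section 2, and put $\varepsilon_j=\max(1-E_j,0)$. We state the results in advance.

**i)** For every $\tau>0$,
$$\sum_j\frac{\min(\tau,\varepsilon_j)}{1+\tau-\varepsilon_j}\le\beta . \tag{2}$$

**ii)** For every $\gamma\ge2$, and for every $\gamma\ge1+\beta$ if $\beta<1$,
$$\sum_j\varepsilon_j^{\gamma}\le n+\theta^{\gamma}. \tag{3}$$
The singular tube gives equality. Smooth tubes of any profile approach equality as they shrink.

**iii)** For every $k$,
$$E_k\ge1-\frac{\beta}{k}. \tag{4}$$
The infimum of $E_k$ at fixed $\beta$ is exactly $\max(1-\beta/k,0)$. In particular, at most $\beta/(1-E)$ levels lie at or below an energy $E<1$.

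**iv)** The total binding energy obeys
$$\sum_j\varepsilon_j\le\min\left(\tfrac43,\,1+\beta\right)\beta . \tag{5}$$
The factor in front of $\beta$ cannot be less than $1$. No bound in terms of $\beta$ holds for moments of order $\gamma<1$.

**v)** The bound $E_1\ge1-\beta$ also holds for smooth fields that exceed $B$ in places, with $\beta\Phi=\int(B-B_z)_+\,d^2r$.

Our use of a Birman–Schwinger operator whose trace does not depend on the energy is modelled on Hundertmark, Lieb and Thomas [13]. They showed that the delta potential optimizes the critical Lieb–Thirring inequality on the line. The operator needed here is different, and so is the comparison between different energies.

## 2 Supersymmetry

As in [1], lengths are measured in units of $(\Phi/\pi B)^{1/2}$. The field in units of $B$ is then $b=1-\pi\nu$. With $z=x+iy$ and $\partial=(\partial_x-i\partial_y)/2$, we choose $\phi$ with $\Delta\phi=2b$ and put
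$$V=\partial+(\partial\phi),\qquad V^\dagger=-\bar\partial+(\bar\partial\phi).$$
The supercharge is $Q=S_+V$. The spin components of $H=QQ^\dagger+Q^\dagger Q$ are
$$H_+=VV^\dagger\ge0,\qquad H_-=V^\dagger V\ge0,\qquad H_+-H_-=b . \tag{6}$$
Their nonzero spectra coincide, so it suffices to study $H_+$.

For $\psi=e^{\phi}u$ we have $V^\dagger\psi=-e^\phi\bar\partial u$. The levels are therefore the min-max values
$$E_j=\inf_{\dim\mathcal E=j}\ \max_{0\ne u\in\mathcal E}\ \frac{\int|\bar\partial u|^2e^{2\phi}\,d^2r}{\int|u|^2e^{2\phi}\,d^2r},\qquad \mathcal E\subset C_0^\infty(\mathbb R^2). \tag{7}$$

For a general measure $\nu$ we take
$$\phi=\frac{|z|^2}{2}+U,\qquad U(z)=-\int\log\frac{|z-w|}{1+|w|}\,d\nu(w). \tag{8}$$
Suppose that all point masses of $\nu$ are less than $1$. Erdős and Vougalter [14] showed that $e^{\pm2\phi}$ is then locally integrable, and that the functions $e^\phi u$ with $u\in C_0^\infty$ are a form core for the spin-up Pauli operator. Thus (7) gives the levels of that operator. By (4), its spectrum below $1$ is discrete and consists of the $E_j<1$.

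Point masses $m\ge1$ are treated as in [1]. We replace $m$ by its fractional part and add $\lfloor m\rfloor$ singular states with $E=0$ to the list of levels. This convention plays no role for smooth fields, and section 5.3 shows that it describes the limit of a thin tube.

## 3 Insufficiency of the standard estimates

From (6) we get $H_+\ge\inf b$. This says nothing about a thin tube, for which $\inf b$ is large and negative. Nor can we compare two fields pointwise, since changing $b$ also changes the kinetic energy.

One may instead put $v=1-b$ and write
$$H_+=H_-+1-v. \tag{9}$$
The levels below $1-s$ are then counted by the eigenvalues above $1$ of the Birman–Schwinger operator
$$A_s=W(H_-+s)^{-1}W,\qquad W=\sqrt v . \tag{10}$$
But $A_s$ has infinite trace, because the Green function diverges logarithmically. Moreover, $H_-$ itself depends on the unknown field. Both difficulties disappear if we use the product of the resolvents of the two spin components.

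## 4 A sum rule

In sections 4.1–4.3 we assume that $v=\pi\nu\ge0$ is smooth with compact support. The operators $H_\pm$ are the Friedrichs extensions from $C_0^\infty$. Since $v$ is bounded, (9) is an identity of self-adjoint operators. We fix $\tau>0$ and put $G_\pm=(H_\pm+\tau)^{-1}$.

### 4.1 An identity for the Green functions

By elliptic regularity, $G_\pm$ maps $L^2$ continuously into $H^2_{\rm loc}$, whose elements are continuous functions. Hence for each point $w$ there are $g_\pm\in L^2$, with norms locally bounded in $w$, such that
$$(G_\pm f)(w)=\langle g_\pm,f\rangle,\qquad (H_\pm+\tau)g_\pm=\delta_w .$$
We claim that, for every $w$ and independently of the field,
$$\tau\,\langle g_+,g_-\rangle=\frac1\pi . \tag{11}$$

This is a pointwise form of a known index formula. Indeed $G_--G_+=G_+bG_-$, so integrating (11) against $b$ formally equates the regularized Witten index $\tau\operatorname{tr}(G_--G_+)$ with the flux [15]. We need the pointwise form and prove it directly.

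For smooth $f,g$ the definitions of $V$ and $V^\dagger$ give
$$\partial(\bar fg)=\bar f\,Vg-\overline{V^\dagger f}\,g,\qquad \bar\partial(\bar fg)=\overline{Vf}\,g-\bar f\,V^\dagger g .$$
Put
$$K=\bar g_+g_-,\qquad J=\overline{V^\dagger g_+}\;Vg_-,\qquad \zeta=z-w .$$
For $\zeta\neq0$ the functions $g_\pm$ are smooth and satisfy $H_\pm g_\pm=-\tau g_\pm$. The two product rules then yield $\bar\partial J=-\tau\,\partial K$, and therefore
$$\tau K=\bar\partial(\zeta J)+\tau\,\partial(\zeta K)\qquad(\zeta\ne0). \tag{12}$$

*Behavior at infinity.* Let $\eta$ be a real cutoff supported away from $w$. Testing the equation for $g_-$ with $\eta^2g_-$ gives $\|\eta Vg_-\|\le2\|(\partial\eta)g_-\|$. Thus $Vg_-$ is square integrable on $|\zeta|>1$, and likewise $V^\dagger g_+$. So $J$ is integrable on $|\zeta|>1$. The function $K$ is integrable on the whole plane.

*Behavior at $w$.* The operators $H_\pm$ equal $-\Delta/4$ plus lower-order terms with smooth coefficients. Applying $H_\pm+\tau$ to $g_\pm+(2/\pi)\log|\zeta|$ therefore gives a function in $L^p_{\rm loc}$ for all $p<2$. By elliptic regularity,
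$$g_\pm+\tfrac2\pi\log|\zeta|\ \in\ W^{2,p}_{\rm loc}\ \text{ for all }p<2,$$
and by Sobolev embedding this function is in $W^{1,q}_{\rm loc}$ for all $q<\infty$. Up to terms in every $L^q_{\rm loc}$ we thus have $Vg_-=-1/(\pi\zeta)$ and $V^\dagger g_+=1/(\pi\bar\zeta)$. Consequently $J+1/(\pi^2\zeta^2)$ is integrable near $w$.

Now let $\chi(|\zeta|)$ rise from $0$ to $1$ on $[\delta,2\delta]$ and fall back to $0$ on $[L,2L]$, with $|\zeta||\nabla\chi|$ bounded independently of $\delta$ and $L$. By (12),
$$\tau\int\chi K=-\int\zeta\left(J\,\bar\partial\chi+\tau K\,\partial\chi\right).$$
All integrable terms on the right disappear as $\delta\to0$ and $L\to\infty$. What remains is
$$\frac1{\pi^2}\int_{\delta<|\zeta|<2\delta}\frac{\bar\partial\chi}{\zeta}\,d^2r=\frac1\pi\int_\delta^{2\delta}\chi'(r)\,dr=\frac1\pi .$$
This proves (11).

### 4.2 A positive operator whose trace is the flux

The operators $WG_\pm$ have kernels $W(w)\,\overline{g_\pm(z)}$, so they are Hilbert–Schmidt. In particular every $A_s$ with $s>0$ is compact. By (11),
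$$\operatorname{tr}\,(WG_+G_-W)=\int\frac{v(w)}{\pi\tau}\,d^2w=\frac\beta\tau . \tag{13}$$

The operator in (13) need not be self-adjoint, but it is similar to a positive one. To see this, put
$$G'=(H_-+1+\tau)^{-1},\qquad M=1-A_{1+\tau},\qquad D=WG'G_-W\ge0 .$$
The operator $D$ is of trace class, being a product of two Hilbert–Schmidt operators.

The compact operator $A_{1+\tau}$ has the same nonzero eigenvalues as $G'^{1/2}vG'^{1/2}$. Since $H_+\ge0$, (9) gives $v\le H_-+1$. Hence
$$G'^{1/2}vG'^{1/2}\le(H_-+1)(H_-+1+\tau)^{-1},$$
and all these eigenvalues are less than $1$. So $M$ is positive and has a bounded inverse.

By (9) we also have $G_+=G'+G'W^2G_+$, which gives $MWG_+=WG'$. Thus $WG_+G_-W=M^{-1}D$, and (13) becomes the sum rule
$$\sum_j\kappa_j=\frac\beta\tau , \tag{14}$$
where $\kappa_1\ge\kappa_2\ge\dots\ge0$ are the eigenvalues of $M^{-1/2}DM^{-1/2}$.

### 4.3 Comparison with the levels

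Suppose that $\varepsilon_j>0$, and let $0<s<\varepsilon_j$. By (7) and (9) there is a $j$-dimensional space of test functions $\psi$ with
$$\langle\psi,(H_-+s)\psi\rangle\le\|W\psi\|^2 .$$
Multiplication by $W$ is injective on this space. For $\xi=W\psi$ the Schwarz inequality gives
$$\|\xi\|^2=\langle\psi,W\xi\rangle\le\langle\psi,(H_-+s)\psi\rangle^{1/2}\langle\xi,A_s\xi\rangle^{1/2}\le\|\xi\|\,\langle\xi,A_s\xi\rangle^{1/2}.$$
So $\langle\xi,A_s\xi\rangle\ge\|\xi\|^2$ on a $j$-dimensional space.

To pass from the energy $s$ to the energy $\tau$, put $c=(1+\tau-s)\max(1,\tau/s)$. For all $x\ge0$,
$$\frac{c}{(x+\tau)(x+1+\tau)}+\frac1{x+1+\tau}\ge\frac1{x+s}. \tag{15}$$
Indeed, after clearing denominators the difference of the two sides is
$$x\,[c-(1+\tau-s)]+[sc-\tau(1+\tau-s)],$$
and both brackets are non-negative.

We substitute $H_-$ for $x$ in (15) and multiply by $W$ on both sides. This gives $cD+A_{1+\tau}\ge A_s$. On the $j$-dimensional space found above we therefore have
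$$c\,\langle\xi,D\xi\rangle\ge\langle\xi,M\xi\rangle .$$
The min-max principle yields $\kappa_j\ge1/c$. Letting $s\to\varepsilon_j$, we obtain
$$\tau\kappa_j\ge\frac{\min(\tau,\varepsilon_j)}{1+\tau-\varepsilon_j}.$$
Summing over $j$ and using (14) proves (2) for smooth fields.

### 4.4 Singular fields

Let $\nu$ be a finite positive measure whose point masses are less than $1$. Restrict it to $|w|\le N$ and convolve with a smooth radial probability density $\eta_N$ supported in $|w|\le1/N$. The resulting measure $\nu_N$ is smooth, has compact support and has mass at most $\beta$.

Up to an additive constant, the potential of $\nu_N$ is $U*\eta_N$ plus a term that tends to zero locally uniformly. Since $U$ is superharmonic, $U*\eta_N\le U$, and $U*\eta_N\to U$ almost everywhere. By dominated convergence, $e^{2\phi_N}\to e^{2\phi}$ in $L^1_{\rm loc}$.

The quotient in (7) therefore converges uniformly on each fixed $\mathcal E$, and
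$$\liminf_{N\to\infty}\varepsilon_j(\nu_N)\ge\varepsilon_j(\nu).$$
Each summand in (2) is continuous and increasing in $\varepsilon_j\in[0,1]$. Fatou's lemma now gives (2) for $\nu$.

Finally, each singular state adds $1$ to $\beta$ and adds $\min(\tau,1)/\tau\le1$ to the left side of (2). So (2) holds for arbitrary point masses, which completes the proof of i).

## 5 The extremal fields

### 5.1 Individual levels and their sum

If $\varepsilon_k>0$, take $\tau=\varepsilon_k$ in (2). Each of the first $k$ terms is at least $\varepsilon_k$. Hence $k\varepsilon_k\le\beta$, which is (4).

For $\tau=\varepsilon_1\le\beta$, the $j$-th term of (2) is at least $\varepsilon_j/(1+\beta)$. For $\tau=1/3$ it is at least $3\varepsilon_j/4$. This is clear if $\varepsilon_j\le1/3$, and otherwise it follows from $\varepsilon_j(4/3-\varepsilon_j)\le4/9$. The two choices together prove (5).

### 5.2 Moments

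Put $x=\varepsilon_{n+1}$ and $d_j=1-\varepsilon_j$. If $x=0$, then (3) is trivial. Otherwise we take $\tau=x$ in (2) and move the first $n$ terms to the right:
$$S:=\sum_{j>n}\frac{\varepsilon_j}{x+d_j}\le\theta+\sum_{j\le n}\frac{d_j}{x+d_j}. \tag{16}$$
The first term of $S$ equals $x$, so $x\le S$.

For $j>n$ we have $x-\varepsilon_j(x+d_j)=(x-\varepsilon_j)d_j\ge0$, and thus $\varepsilon_j^2\le x\varepsilon_j/(x+d_j)$. Using (16) and $2x\theta-x^2\le\theta^2$, we find
$$\sum_{j>n}\varepsilon_j^2\le xS\le2xS-x^2\le\theta^2+\sum_{j\le n}\frac{2x\,d_j}{x+d_j}.$$
Moreover $(2-d_j)(x+d_j)-2x=d_j(2-x-d_j)\ge0$. Each term of the last sum is therefore at most $d_j(2-d_j)=1-\varepsilon_j^2$. This proves
$$\sum_j\varepsilon_j^2\le n+\theta^2 . \tag{17}$$

By (17) and $\varepsilon_j\le1$, every partial sum of the decreasing sequence $\varepsilon_j^2$ is at most the corresponding partial sum of $(1,\dots,1,\theta^2,0,\dots)$. This relation, weak majorization, implies the same inequality for the sums of any increasing convex function of the entries [16]. The function $y\mapsto y^{\gamma/2}$ gives (3) for all $\gamma\ge2$.

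If $\beta<1$, then $n=0$, and (16) gives $x\le S\le\beta$. Since $x+d_j\le1+\beta$, we have
$$S-x\ge\frac1{1+\beta}\sum_{j\ge2}\varepsilon_j .$$
For $\gamma\ge1+\beta$, convexity then yields
$$\beta^\gamma\ge S^\gamma\ge x^\gamma+\gamma x^{\gamma-1}(S-x)\ge\sum_j\varepsilon_j^\gamma .$$

### 5.3 A single tube

We use the trial functions $u=p(z)e^{-|z|^2}$, with $p$ a polynomial. They are admissible in (7) after a cutoff at large $|z|$, and they satisfy $\bar\partial u=-zu$.

For $\nu=\theta\delta_0$ and $p=1$, the quotient in (7) is $\Gamma(2-\theta)/\Gamma(1-\theta)=1-\theta$. By (17) there is no lower level and no further level in the gap. Adding the $n$ singular states, we recover (1) and equality in (3).

Now let $\nu_R$ be any smooth positive measures of mass $\beta$ supported in $|w|\le R$. The quotient in (7) is
$$\frac{\int|z|^2|p|^2\omega_R}{\int|p|^2\omega_R},\qquad \omega_R=\exp\Big(-|z|^2-2\int\log|z-w|\,d\nu_R(w)\Big).$$
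As $R\to0$, the weight $\omega_R$ converges for $z\ne0$ to $\omega_0=|z|^{-2\beta}e^{-|z|^2}$. For $|z|\ge2R$ it is at most $4^\beta\omega_0$.

Consider either $\deg p\le n-1$ and any $t>0$, or $\deg p\le n$ and any $t>1-\theta$. We claim that for small $R$ the quotient is less than $t$ for all such $p\ne0$.

If not, there are $R\to0$ and normalized polynomials $p_R\to p\ne0$ with $\int(t-|z|^2)|p_R|^2\omega_R\le0$. We apply Fatou's lemma on $|z|^2\le t$ and dominated convergence outside. This gives
$$\int(t-|z|^2)\,|p|^2\,\omega_0\le0 .$$
But this integral is $+\infty$ if $p$ contains a power $z^m$ with $m<n$. For $p=az^n$ it equals $\pi|a|^2\,\Gamma(1-\theta)\,(t-1+\theta)>0$. Both cases give a contradiction.

Hence $\varepsilon_j\to1$ for $j\le n$, and $\liminf\varepsilon_{n+1}\ge\theta$. By (17), the whole sequence $(\varepsilon_j)$ converges to (1) in $\ell^2$. So (3) cannot be improved even for smooth fields, which completes ii).

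### 5.4 Distant tubes

Let $\nu_0$ be a smooth thin tube of flux $\beta/k$, with potential $\phi_0$. By section 5.3 there is a trial function $u\in C_0^\infty$ whose quotient is as close as we wish to $\max(1-\beta/k,0)$. Choose a disc $|z|<L$ that contains the supports of $\nu_0$ and $u$.

Let $\nu$ consist of $k$ translates of $\nu_0$, centered at points $w_i$ whose mutual distances exceed $2L$. On the disc $|z-w_i|<L$ the function $\phi(z)-\phi_0(z-w_i)$ is harmonic. It is therefore the real part of a holomorphic function $F_i$.

The $k$ functions $e^{-F_i(z)}u(z-w_i)$ have disjoint supports, and each has the same quotient as $u$. Together with (4), this shows
$$\inf_\nu E_k=\max(1-\beta/k,0).$$

For $k\ge\beta$ the same fields give $\sum_j\varepsilon_j^\gamma\ge k^{1-\gamma}\beta^\gamma$ in the limit. This equals $\beta$ for $\gamma=1$ and is unbounded in $k$ for $\gamma<1$. The proofs of iii) and iv) are now complete.

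## 6 Fields that exceed the background

The condition $b\le1$ entered section 4 through the factorization $v=W^2$. For the lowest level it can be avoided by a level-set argument, of the type used by Erdős [17] for the magnetic Faber–Krahn inequality.

Let $\phi$ be any smooth function, let $b=\Delta\phi/2$, and suppose that $\int(1-b)_+\le\pi\beta$ with $\beta>0$. For $u\in C_0^\infty$ put $\rho=|u|e^\phi$. On the set $\{\rho>0\}$ define
$$Y=(-\partial_y\arg u,\ \partial_x\arg u)-\nabla\phi .$$
Then
$$4|\bar\partial u|^2e^{2\phi}=|\nabla\rho+\rho Y|^2,\qquad \operatorname{div}Y=-2b .$$

Let $\pi a(t)$ be the area of $\{\rho>t\}$. Fix $t_0>0$, and put $h(t)=2a/(a+\beta)$ for $t>t_0$ and $h(t)=0$ otherwise. With $h=h(\rho)$, completing a square gives
$$|\nabla\rho+\rho Y|^2\ge h(2-h)|\nabla\rho|^2+\nabla\Theta(\rho)\cdot Y,\qquad \Theta(t)=\int_0^t2h(t')\,t'\,dt' .$$

The function $\Theta(\rho)$ is Lipschitz and has compact support in $\{\rho>0\}$. We integrate by parts and use $\int_{\rho>t}b\ge\pi(a-\beta)$ to obtain
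$$\int\nabla\Theta(\rho)\cdot Y=2\int b\,\Theta(\rho)\ge8\pi\int_{t_0}^\infty t\,a\,\frac{a-\beta}{a+\beta}\,dt . \tag{18}$$

On $\{\rho>t_0\}$ we have $h(2-h)=4\beta a/(a+\beta)^2$, and hence
$$h(2-h)|\nabla\rho|^2+4\beta\rho^2\ge\frac{8\beta\sqrt a}{a+\beta}\,\rho\,|\nabla\rho| .$$
By the isoperimetric inequality, the perimeter of $\{\rho>t\}$ is at least $2\pi\sqrt a$. The coarea formula then gives
$$\int\left(h(2-h)|\nabla\rho|^2+4\beta\rho^2\right)\ge8\pi\int_{t_0}^\infty t\,a\,\frac{2\beta}{a+\beta}\,dt . \tag{19}$$

The right sides of (18) and (19) add up to $8\pi\int_{t_0}^\infty t\,a\,dt$, which tends to $4\int\rho^2$ as $t_0\to0$. We conclude that
$$\int|\bar\partial u|^2e^{2\phi}\,d^2r\ge(1-\beta)\int|u|^2e^{2\phi}\,d^2r .$$
This is v), and the case $\beta=0$ follows by taking a limit. By section 5.3 the constant is optimal for all $\beta\le1$.

## 7 Broken supersymmetry at $g\neq2$

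In [1] the anomalous moment is coupled only to the homogeneous part of the field. This shifts each spin component by a constant. All our results then remain valid, with binding energies counted from the shifted Landau level.

Suppose instead that the whole field, taken to be smooth, couples with a factor $g$. The spin components become
$$H_\pm^{g}=\vartheta_\pm H_++(1-\vartheta_\pm)H_-,\qquad \vartheta_\pm=\frac12\pm\frac g4 ,$$
where $\vartheta_\pm$ is the lowest level in the homogeneous field.

For $0\le g<2$ we have $H^g_\pm\ge\vartheta_\pm H_+$. The relative binding energies $(1-E^g_j/\vartheta_\pm)_+$ are then at most $\varepsilon_j$, so they obey (2)–(5) as well. The case $g=0$ is the spinless magnetic Schrödinger operator. We do not claim sharpness for $g<2$.

For $g>2$ there is no lower bound in terms of the flux, in line with the findings of [18] for a tube without background field. Here $H_+^g=H_++(\vartheta_+-1)b$ with $\vartheta_+>1$. Take $0<\beta<1$ and the trial function of section 5.3 with $p=1$. By Jensen's inequality, its norm and its $H_+$-energy stay bounded as $R\to0$. On the other hand,
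$$\int\omega_R\,d\nu_R\ge\beta\,e^{-R^2}(2R)^{-2\beta}\to\infty .$$
Hence the lowest level of $H_+^g$ tends to $-\infty$.

## 8 Concluding remarks

The number $n$ of singular states, which appears in [1] as an index of one exactly solvable system, limits all fields $b\le1$ with the same missing flux. By (4), at most $n$ spin-up levels lie below $1-\beta/(n+1)$. By (17), if $n$ levels approach zero, then the next one cannot in the limit lie below $1-\theta$.

Concentrating the flux at one point maximizes the moments (3). Spreading it equally over $k$ distant points minimizes the $k$-th level.

Two questions remain open. First, both kinds of extremal field give $\sum_j\varepsilon_j=\beta$. We conjecture that $\sum_j\varepsilon_j\le\beta$ holds in general, which would extend (3) to all $\gamma\ge1$, but we have proved only (5). Second, we do not know whether (4) holds for $k\ge2$ when the field exceeds $B$ somewhere.
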